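# A short proof of Zakeri's theorems on David maps and Hausdorff dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakeri proved that David maps can take any Hausdorff dimension $\alpha\in[0,2]$ to any $\beta\in[0,2]$, and that a David image of the circle can have dimension 2. We deduce both theorems from one elementary example, without computing the dilatation of its building blocks. A single map works for all pairs $(\alpha,\beta)$ and for the circle, and its inverse is also a David map.

## 1. Introduction

Let $\varphi:\mathbb C\to\mathbb C$ be an orientation-preserving homeomorphism in $W^{1,1}_{\rm loc}$. Its dilatation is
$$K_\varphi=\frac{|\partial\varphi|+|\bar\partial\varphi|}{|\partial\varphi|-|\bar\partial\varphi|}=\|D\varphi\|\,\|(D\varphi)^{-1}\|.$$
It is a *David map* with parameters $(C,a,K_0)$ if
$$\sigma\{K_\varphi>t\}\le Ce^{-at}\qquad\text{for all }t>K_0,$$
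where $\sigma$ is spherical area and the parameters are positive. We write $\dim$ for Hausdorff dimension and $|E|$ for Euclidean area, so that $\sigma(E)\le4|E|$.

**Theorem 1.** *There is a homeomorphism $F$ of $\mathbb C$, equal to the identity outside a compact set, such that $F$ and $F^{-1}$ are David maps with parameters $(1,1,20)$ and the following hold.*

**(A)** *For all $\alpha,\beta\in[0,2]$ there is a compact set $\Lambda$ with $\dim\Lambda=\alpha$ and $\dim F(\Lambda)=\beta$.*

**(B)** *The Jordan curve $F(\mathbb S^1)$ has dimension 2.*

### Previous results

Gehring and Väisälä [GV] showed that planar quasiconformal maps preserve the dimensions 0 and 2, and can take any $\alpha\in(0,2)$ to any $\beta\in(0,2)$.

Statements (A) and (B), with a separate map for each pair $(\alpha,\beta)$ and another for the circle, are Theorems A and B of Zakeri [Z]. In Theorem A he also obtains David inverses and parameters independent of $\alpha,\beta$. His proof of Theorem A quotes [GV] for interior values. It treats the remaining values in three cases, using a piecewise affine extension lemma for annuli with a dilatation estimate. His Theorem B needs a second construction and a second such lemma, for triply connected regions. Both proofs end with Tukia's compactness theorem [Tu].

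Herron and Koskela [HK, Proposition 5.1] constructed a map of $\mathbb R^n$ with exponentially integrable distortion that sends a set of dimension less than $n$ to one of dimension $n$. Their work and its successors [RZZ, CH, H] measure distortion by finer Hausdorff gauges. The example in [RZZ], modelled on that of [HK], uses explicit radial maps on square frames and computes their distortion.

### What is new

The main contribution is the proof, which rests on two observations.

1. **One example suffices.** Both theorems follow from a map that sends a zero-dimensional subset of the line onto a set containing compact subsets of every dimension. We put this map in one disc and its inverse in another.
2. **Waiting replaces estimating.** The $n$th generation of our Cantor sets has area at most $\pi4^{-n}$, whichever building blocks we use. Each block is a diffeomorphism with *some* finite dilatation. We repeat the current block until $n$ is large enough to allow the next.

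The proof therefore needs no case analysis, quantitative extension lemma or compactness theorem. It uses no result from the theory of quasiconformal or David maps.

It also gives two strengthenings that I have not seen stated elsewhere. One map serves for all pairs and for the circle. Moreover, exponential decay can be replaced by any prescribed rate (Section 4). The method does not give the sharp gauge estimates of the papers above.

The other ingredients are classical. Iterating a fixed block of unspecified dilatation is the construction of [GV], described in [Ty, §3]. Disc packings that change with the generation appear in [U]. We also use the standard devices of moving discs by a flow and bounding dimension by a mass distribution.

## 2. Reduction to one example

Let $\Delta(c,r)$ be the closed disc with centre $c$ and radius $r$, and put $\Delta=\Delta(0,1)$.

**Proposition 2.** *There are a homeomorphism $f$ of $\mathbb C$, equal to the identity outside $\Delta$, and a compact set $X\subset[-1,1]$ such that:*

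*(a) $f$ and $f^{-1}$ belong to $W^{1,1}_{\rm loc}$, and $|\{K_{f^{\pm1}}>n\}|\le\pi4^{-n}$ for every integer $n\ge1$;*

*(b) $\dim X=0$, and for each $\beta\in[0,2]$ the set $f(X)$ contains a nonempty compact set $E_\beta$ of dimension $\beta$.*

**Proof of Theorem 1 from Proposition 2.** The Möbius map $T(z)=(2+iz)/(2-iz)$ sends $\mathbb R$ into $\mathbb S^1$ and $\{|z|<2\}$ onto the right half-plane. In particular, $T(\Delta)$ and $-T(\Delta)$ are disjoint. Define
$$F(T(z))=T(f(z)),\qquad F(-T(z))=-T(f^{-1}(z))\qquad(z\in\Delta),$$
and let $F$ be the identity elsewhere. These formulas remain true for $|z|<2$, so $F$ and $F^{-1}$ are orientation-preserving homeomorphisms in $W^{1,1}_{\rm loc}$.

Conformal changes of coordinates preserve dilatation, and $|T'|\le4$ on $\Delta$. Hence
$$|\{K_{F^{\pm1}}>t\}|\le16\,|\{K_f>t\}|+16\,|\{K_{f^{-1}}>t\}|.\tag{1}$$
By (a) with $n=\lfloor t\rfloor$, we get $\sigma\{K_{F^{\pm1}}>t\}\le512\pi\,4^{-t}\le e^{-t}$ for $t\ge20$.

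The map $T$ is bi-Lipschitz on $\Delta$, and each set $f^{-1}(E_\beta)\subset X$ has dimension 0. Therefore the compact sets
$$\Lambda=T(f^{-1}(E_\beta))\cup\bigl(-T(E_\alpha)\bigr),\qquad F(\Lambda)=T(E_\beta)\cup\bigl(-T(f^{-1}(E_\alpha))\bigr)$$
have dimensions $\alpha$ and $\beta$. This proves (A). Since $F(\mathbb S^1)\supset F(T(X))\supset T(E_2)$, we also have (B). ∎

## 3. Proof of Proposition 2

### Step 1. The building blocks

**Lemma 3.** *Let $m\ge1$ be an integer and $r=1/(2m)$. The interior of $\Delta$ contains two families of $m^2$ pairwise disjoint discs, $\Delta(x_j,s)$ and $\Delta(c_j,r)$, with $x_j\in\mathbb R$ and $0<s\le2^{-m}\le r$, for which the following holds. Some diffeomorphism $g_m$ of $\mathbb C$, equal to the identity outside a compact subset of $\operatorname{int}\Delta$, satisfies*
$$g_m(x_j+sz)=c_j+rz\qquad(z\in\Delta,\ 1\le j\le m^2).$$
*We may take $g_1=\mathrm{id}$.*

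*Proof.* For $m=1$ take $x_1=c_1=0$ and $s=1/2$.

For $m\ge2$, divide a square inscribed in $\Delta$ into $m^2$ cells of side $\sqrt2/m>2r$. Put a disc $\Delta(c_j,r)$ in the interior of each cell. Moving the centres slightly, we may assume that the numbers $x_j=\operatorname{Re}c_j$ are distinct. The vertical segments $[x_j,c_j]$ are then disjoint. Choose $s\le2^{-m}$ so small that their closed $s$-neighbourhoods $W_j$ are disjoint and lie in $\operatorname{int}\Delta$.

Using cutoff functions, choose smooth vector fields $u,v$, compactly supported in $\operatorname{int}\Delta$, with
$$u=c_j-x_j\ \text{ on }W_j,\qquad v(z)=(z-c_j)\log(r/s)\ \text{ on }\Delta(c_j,r).$$
The time-one map of $u$ translates $\Delta(x_j,s)$ onto $\Delta(c_j,s)$. The time-one map of $v$ dilates this disc about its centre onto $\Delta(c_j,r)$. Let $g_m$ be their composition. ∎

### Step 2. Waiting

Let $L_m$ be the larger of $\sup\|Dg_m\|$ and $\sup\|D(g_m^{-1})\|$. Then $L_m<\infty$, $L_1=1$ and $K_{g_m^{\pm1}}\le L_m^2$. Set $m_1=1$, and for $n\ge2$ set
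$$m_n=\begin{cases}m_{n-1}+1&\text{if }L_{m_{n-1}+1}^2\le n,\\ m_{n-1}&\text{otherwise.}\end{cases}$$
Every wait ends, because each $L_m$ is finite. Thus
$$m_n\to\infty,\qquad m_{n+1}\le2m_n,\qquad L_{m_n}^2\le n.\tag{2}$$

### Step 3. The map

Let $a_{n,j}(z)=x_j+sz$ and $b_{n,j}(z)=c_j+rz$ be the similarities given by Lemma 3 for $m=m_n$. For a word $w=(j_1,\dots,j_n)$ of length $|w|=n$, with $1\le j_i\le m_i^2$, put
$$A_w=a_{1,j_1}\circ\dots\circ a_{n,j_n},\qquad B_w=b_{1,j_1}\circ\dots\circ b_{n,j_n}.$$
The empty word gives the identity. Define decreasing sequences of compact sets by
$$X_n=\bigcup_{|w|=n}A_w(\Delta),\qquad Y_n=\bigcup_{|w|=n}B_w(\Delta).$$
Each consists of $N_n=\prod_{i\le n}m_i^2$ disjoint discs. Those of $Y_n$ have radius $R_n=\prod_{i\le n}(2m_i)^{-1}$. Those of $X_n$ have real centres and a common radius $S_n\le\prod_{i\le n}2^{-m_i}\le R_n$. Consequently
$$N_nS_n^2\le N_nS_nR_n\le N_nR_n^2=4^{-n}.\tag{3}$$

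Let $f_0=\mathrm{id}$ and
$$f_n=\begin{cases}B_w\circ g_{m_n}\circ A_w^{-1}&\text{on }A_w(\Delta),\quad |w|=n-1,\\ f_{n-1}&\text{off }X_{n-1}.\end{cases}\tag{4}$$
By induction, $f_n$ is a diffeomorphism of $\mathbb C$, and $f_n=B_w\circ A_w^{-1}$ on $A_w(\Delta)$ whenever $|w|=n$. Indeed, suppose this holds for $n-1$. Then (4) precomposes $f_{n-1}$ with a rescaled copy of $g_{m_n}$ inside each disc of $X_{n-1}$, and $g_{m_n}\circ a_{n,j}=b_{n,j}$ on $\Delta$.

The inverses $f_n^{-1}$ obey the same recursion, with $A,X$ exchanged with $B,Y$ and with $g_{m_n}^{-1}$ in place of $g_{m_n}$. Since similarities do not change dilatation,
$$K_{f_n^{\pm1}}\le\max_{i\le n}L_{m_i}^2\le n.\tag{5}$$

The difference $f_{n+1}-f_n$ vanishes off $X_n$. On each disc $A_w(\Delta)$ of $X_n$ it equals $R_n\,(g_{m_{n+1}}-\mathrm{id})\circ A_w^{-1}$. Hence $|f_{n+1}-f_n|\le2R_n\le2^{1-n}$, and by (2) and (3),
$$\int_{\mathbb C}\|Df_{n+1}-Df_n\|\le N_n\,\pi S_n^2\cdot\frac{R_n}{S_n}\,(L_{m_{n+1}}+1)\le\pi(n+2)4^{-n}.$$
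Exchanging $R_n$ and $S_n$ gives the same bounds for the inverses. These bounds are summable, so $f_n$ and $f_n^{-1}$ converge uniformly and in $W^{1,1}_{\rm loc}$. By uniform convergence, the limits are continuous and mutually inverse. Call them $f$ and $f^{-1}$. Both are the identity outside $\Delta$.

We have $f=f_n$ off $X_n$ and $f^{-1}=f_n^{-1}$ off $Y_n$. So (5) gives
$$\{K_f>n\}\subset X_n,\qquad\{K_{f^{-1}}>n\}\subset Y_n.$$
Both $X_n$ and $Y_n$ have area at most $\pi4^{-n}$ by (3). This proves (a).

### Step 4. The dimensions

Put $X=\bigcap X_n$. The discs of $X_n$ have real centres and radii tending to 0, so $X\subset[-1,1]$. The bijections $f$ and $f_n$ agree off $X_n$, so $f(X_n)=f_n(X_n)=Y_n$. Thus $f(X)=\bigcap Y_n$.

For every $t>0$,
$$N_nS_n^t\le\prod_{i\le n}m_i^2\,2^{-tm_i}\longrightarrow0,$$
because the factors tend to 0. Hence $\dim X=0$.

Fix $\beta\in[0,2]$ and let $k_i=\lceil m_i^\beta\rceil\le m_i^2$. In $Y_n$, keep only the $M_n=k_1\cdots k_n$ discs whose words satisfy $j_i\le k_i$ for all $i$. Their unions decrease to a nonempty compact set $E_\beta\subset f(X)$. For $t>\beta$,
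$$M_nR_n^t\le\prod_{i\le n}2m_i^{\beta-t}\longrightarrow0,$$
so $\dim E_\beta\le\beta$.

For the reverse inequality, let $0<t<\beta$. Since $m_1=1$ and $m_{i+1}\le2m_i$,
$$M_nR_{n+1}^t=2^{-t}\prod_{i\le n}k_i(2m_{i+1})^{-t}\ge2^{-t}\prod_{i\le n}4^{-t}m_i^{\beta-t}\longrightarrow\infty.$$
So there is $c>0$ with $M_nR_{n+1}^t\ge c$ for all $n\ge0$.

Choosing the letters $j_i\in\{1,\dots,k_i\}$ independently and uniformly defines a probability measure $\mu$ on $E_\beta$. It gives mass $1/M_n$ to each kept disc of $Y_n$.

Let $U$ be a disc of diameter $\delta\in(0,1]$, and choose $n\ge0$ with $R_{n+1}<\delta\le R_n$. The discs of $Y_n$ that meet $U$ are disjoint and lie in one disc of radius $3R_n$. Comparing areas shows that there are at most nine of them. Therefore
$$\mu(U)\le\frac9{M_n}\le\frac9c\,R_{n+1}^t\le\frac9c\,\delta^t.$$
Every countable cover of $E_\beta$ by such discs $U_l$ thus satisfies $\sum_l(\operatorname{diam}U_l)^t\ge c/9$. It follows that $\dim E_\beta\ge t$, and so $\dim E_\beta=\beta$.

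This proves (b) and completes the proofs of Proposition 2 and Theorem 1. ∎

## 4. A by-product: arbitrary decay

Waiting longer shows that no positive bound on the area of $\{K>t\}$, however fast it decays, restricts the distortion of dimension.

**Corollary 4.** *Let $\eta:[1,\infty)\to(0,\infty)$ be nonincreasing. The map in Theorem 1 can be chosen so that also $|\{K_{F^{\pm1}}>t\}|\le\eta(t)$ for all $t\ge1$.*

*Proof.* In Step 2, advance to $m=m_{n-1}+1$ at time $n$ exactly when both $L_m^2\le n$ and $32\pi4^{1-n}\le\eta(L_m^2)$. Every wait still ends. So (2) holds, and the proof of Theorem 1 is unchanged.

Fix $t\ge1$. If $L_{m_n}^2\le t$ for all $n$, then $K_{f^{\pm1}}\le t$ almost everywhere by (3) and (5), and we are done.

Otherwise let $n$ be the first index with $L_{m_n}^2>t$. Then $n\ge2$, and we advanced at time $n$. By (5), $\{K_f>t\}\subset X_{n-1}$ and $\{K_{f^{-1}}>t\}\subset Y_{n-1}$. Now (1) and (3) give
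$$|\{K_{F^{\pm1}}>t\}|\le32\pi4^{1-n}\le\eta(L_{m_n}^2)\le\eta(t).\qquad∎$$
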